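\documentclass[a4paper,oneside,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}

\newcommand{\Luk}{\text{\textup{\L}}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\Form}{\mathsf{Form}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Ce}{\mathfrak{C}e}
\newcommand{\frF}{\mathfrak{F}}
\newcommand{\frG}{\mathfrak{G}}
\newcommand{\frH}{\mathfrak{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfphi}{\boldsymbol{\phi}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Modal definability by one saturation argument]{\L ukasiewicz modal definability by one saturation argument}
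\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the two \textsc{Goldblatt}~-~\textsc{Thomason} theorems of \textsc{Teheux} for finitely-valued \textsc{\L ukasiewicz} modal logics. Both directions of both theorems come from a single bounded morphism, defined on a generated subframe of a saturated ultrapower.
\end{abstract}

\maketitle

\section{Introduction}

A set of modal formulas determines a class of frames, namely the frames in which it is valid. The \textsc{Goldblatt}~-~\textsc{Thomason} theorem \cite{GT} tells which classes arise in this way, among those that are closed under ultrapowers. They are the classes that are closed under generated subframes, disjoint unions and bounded morphic images, and that reflect canonical extensions.

The same question can be asked when formulas take their values in the \textsc{\L ukasiewicz} chain $\Luk_n$. \textsc{Teheux} \cite{Teheux} answered it, for modalities of any number and arity, in two settings. In the first, the structures are \emph{$\lang_n$-frames}, which prescribe a subalgebra of admissible truth values at each world. In the second, they are ordinary frames. His proof follows the algebraic route of \cite{GT}. It uses a Truth Lemma for canonical frames of algebras, obtained from a prime filtroid theorem, together with the theorems of \textsc{Birkhoff} and \textsc{McNaughton}. It also imports from \cite{Goldblatt89} the duality for Boolean algebras with operators and the representation of a canonical extension as an image of an ultrapower.

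For ordinary frames with one binary relation, \textsc{Badia}, \textsc{Caicedo} and \textsc{Noguera} \cite{BCN} found a shorter route. They translate many-valued formulas into Boolean ones and back, and then apply the classical \textsc{Goldblatt}~-~\textsc{Thomason} theorem. Their frames do not carry the additional structure of $\lang_n$-frames.

Here we prove both theorems of \cite{Teheux} in full generality, without any of the results just listed and without translations. Apart from the theorem of \textsc{\L o\'s}, we only assume the existence of $\omega$-saturated ultrapowers, which \cite{Teheux} uses as well. The idea is the following. If a frame $\frF$ validates the theory of a class $\cC$, we name every admissible truth-value function on $\frF$ by a variable. Each formula that fails under this valuation has a countermodel in $\cC$. In a saturated ultrapower of the disjoint union of these countermodels, we keep the worlds that satisfy all the other formulas. They form a generated subframe that maps onto the canonical extension of $\frF$. The same map also shows that canonical extensions reflect validity, so that no separate Truth Lemma is needed.

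The method has well-known Boolean ancestors. Obtaining a bounded morphism from saturation is an idea of \textsc{Fine} \cite{Fine} (see \cite{Goldblatt16} for its history). Naming all subsets of a frame by variables is the starting point of the model-theoretic proof of the classical theorem by \textsc{van Benthem} \cite{Benthem} (see also \cite[Section 3.8]{BRV}), which is the argument closest to ours. That proof passes to point-generated frames and applies compactness before it saturates. Both steps are replaced here by the disjoint union, which is the counterpart of the product in the proof of the \textsc{Birkhoff} theorem.

Section \ref{sec:def} fixes the semantics and the two notions of definability. Section \ref{sec:constr} describes the frame constructions and proves the elementary facts that we need about them. Section \ref{sec:GT} contains the saturation argument (Proposition \ref{prop:key}) and the two theorems (Theorems \ref{thm:one} and \ref{thm:two}). A few remarks close the paper.

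\section{From valuations to definable classes}\label{sec:def}

The notions of this section and the next are those of \cite{Teheux}; see also \cite{HT}. Let $n\geq 1$, and let $\lang=\{\neg,\to,1\}\cup\{\nabla_i\mid i\in I\}$, where $I$ is any set and $\nabla_i$ has arity $k_i\geq 1$. We usually drop the index $i$: then $\nabla$ is any of the modalities, $k$ is its arity, $R$ is its relation, and $\ell$ ranges over $\{1,\ldots,k\}$. Bold letters stand for $k$-tuples.

The chain $\Luk_n=\{0,\frac1n,\ldots,1\}$ carries the operations $\neg x=1-x$ and $x\to y=\min(1,1-x+y)$. Thus $x\to y=1$ exactly when $x\leq y$. We use the terms $0=\neg 1$, $x\oplus y=\neg x\to y$, $x\odot y=\neg(\neg x\oplus\neg y)$ and $x\vee y=(x\to y)\to y$. In $\Luk_n$, the last three compute $\min(1,x+y)$, $\max(0,x+y-1)$ and $\max(x,y)$. By an \emph{MV-homomorphism} we mean a map that preserves $\neg$, $\to$ and $1$; its domain need not be an MV-algebra. We write $m\preceq n$ if $m$ is a positive divisor of $n$, in which case $\Luk_m$ is a subalgebra of $\Luk_n$.

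\begin{defn}\label{def:frame}
An \emph{$\lang$-frame} is a nonempty set $W$ of worlds with a relation $R\subseteq W^{k+1}$ for each modality $\nabla$. We put $Ru=\{\bfv\mid (u,\bfv)\in R\}$. An \emph{$\lang_n$-frame} is an $\lang$-frame with subsets $r_m\subseteq W$, for $m\preceq n$, such that
\begin{enumerate}
\item\label{it:gcd} $r_n=W$ and $r_m\cap r_q=r_{\gcd(m,q)}$,
\item\label{it:her} $Ru\subseteq r_m^k$ whenever $u\in r_m$.
\end{enumerate}
Forgetting the sets $r_m$ turns an $\lang_n$-frame $\frF$ into an $\lang$-frame $\frF_\sharp$. Putting $r_n=W$ and $r_m=\varnothing$ for $m\neq n$ turns an $\lang$-frame $\frF$ into an $\lang_n$-frame $\frF^n$.
\end{defn}

The \emph{tight complex algebra} $\frF_\times$ of an $\lang_n$-frame $\frF$ consists of the maps $a\colon W\to\Luk_n$ such that $a(r_m)\subseteq\Luk_m$ for all $m\preceq n$. Its operations $\neg$, $\to$, $1$ are pointwise, and
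\begin{equation}\label{eq:nabla}
(\nabla\bfa)(u)=\min_{\bfv\in Ru}\ \max_{\ell}\ a_\ell(v_\ell),
\end{equation}
where $\min\varnothing=1$. Condition (\ref{it:her}) ensures that $\nabla\bfa\in\frF_\times$.

Let $\Form(X)$ be the algebra of $\lang$-formulas over a set $X$ of variables. A \emph{valuation} on $\frF$ is a homomorphism of $\lang$-algebras $\alpha\colon\Form(X)\to\frF_\times$, written $\phi\mapsto\alpha_\phi$. It is freely determined by its values on $X$, and $\alpha_\phi(u)$ is the truth value of $\phi$ at $u$. We say that $\phi$ is \emph{valid} in $\frF$, and write $\frF\models\phi$, if $\alpha_\phi=1$ for every valuation $\alpha$, that is, if $\frF_\times$ satisfies the identity $\phi=1$. Validity is not affected by enlarging $X$ or by renaming the variables of $\phi$ injectively. For an $\lang$-frame $\frF$, we write $\frF\models_n\phi$ if $\frF^n\models\phi$. In this case all the values in $\Luk_n$ are admissible at all worlds.

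\begin{defn}
Fix an infinite set $\Prop$ of variables. For $\Phi\subseteq\Form(\Prop)$, let $\Mod(\Phi)$ be the class of $\lang_n$-frames $\frF$ with $\frF\models\Phi$, and let $\Mod_n(\Phi)$ be the class of $\lang$-frames $\frF$ with $\frF\models_n\Phi$. Classes of the first form are \emph{definable}, and classes of the second form are \emph{$\Luk_n$-definable}.
\end{defn}

\section{Frame constructions}\label{sec:constr}

\subsection{Bounded morphisms and generated subframes}

A map $f$ between $\lang$-frames is a \emph{bounded morphism} if $f(Ru)=Rf(u)$ for every relation $R$ and every world $u$, where $f$ acts on tuples componentwise. An \emph{$\lang_n$-bounded morphism} between $\lang_n$-frames is a bounded morphism that also satisfies $f(r_m)\subseteq r_m$ for all $m\preceq n$. If such a map is onto, its codomain is an \emph{($\lang_n$-)bounded morphic image} of its domain. An \emph{($\lang_n$-)generated subframe} is a substructure whose universe $H$ is nonempty and satisfies $Ru\subseteq H^k$ for all $u\in H$. Disjoint unions are taken over nonempty families.

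\begin{lem}\label{lem:pres}
If $f\colon\frG\to\frF$ is an $\lang_n$-bounded morphism, then $a\mapsto a\circ f$ is a homomorphism from $\frF_\times$ to $\frG_\times$. Validity is preserved under $\lang_n$-bounded morphic images, $\lang_n$-generated subframes and disjoint unions.
\end{lem}

\begin{proof}
We have $a\circ f\in\frG_\times$ because $f(r_m)\subseteq r_m$. The pointwise operations are preserved, and so is $\nabla$ because $f(Ru)=Rf(u)$. This homomorphism is one-to-one if $f$ is onto. It is onto if $f$ is the inclusion of an $\lang_n$-generated subframe, since maps can be extended by $0$. Finally, the tight complex algebra of a disjoint union is the product of those of the summands. Identities pass to subalgebras, homomorphic images and products.
\end{proof}

\subsection{Canonical extensions}

\begin{defn}\label{def:ce}
The worlds of the \emph{canonical extension} $\Ce(\frF)$ of an $\lang_n$-frame $\frF$ are the MV-homomorphisms $u\colon\frF_\times\to\Luk_n$. We put $u\in r_m$ if $u$ takes its values in $\Luk_m$, and $\bfv\in Ru$ if, for every $\bfa\in(\frF_\times)^k$,
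\begin{equation}\label{eq:can}
u(\nabla\bfa)=1\quad\Longrightarrow\quad v_\ell(a_\ell)=1\text{ for some }\ell.
\end{equation}

The \emph{canonical extension} $\Ce(\frF)$ of an $\lang$-frame $\frF$ is its usual ultrafilter extension. Its worlds are the ultrafilters on $W$, and $\mathbf{V}\in RU$ if $\nabla\mathbf{Y}\in U$ always implies that $Y_\ell\in V_\ell$ for some $\ell$. Here $Y_1,\ldots,Y_k\subseteq W$, and $\nabla\mathbf{Y}$ is the set of $w\in W$ such that every $\bfy\in Rw$ has $y_\ell\in Y_\ell$ for some $\ell$.
\end{defn}

The next lemma is a form of a standard fact on MV-algebras \cite{CDM}. We prove it by doubling, the device that also underlies the threshold terms of \cite{Ostermann}.

\begin{lem}\label{lem:rigid}
Let $g,h\colon B\to\Luk_n$ be MV-homomorphisms. If $g(b)=1$ implies $h(b)=1$ for every $b\in B$, then $g=h$.
\end{lem}

\begin{proof}
Suppose that $g\neq h$, and choose $b$ for which $d=g(b)-h(b)$ is largest. Negation changes the sign of this difference, so $d>0$. If $g(b)<\frac12$, the difference at $b\oplus b$ is $2d$. If $g(b)\geq\frac12$, then $g(b\oplus b)=1$. Hence $h(b\oplus b)=1$, so $h(b)\geq\frac12$, and the difference at $b\odot b$ is $2d$. Both cases contradict the choice of $b$.
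\end{proof}

We check that the two parts of Definition \ref{def:ce} fit together.

\begin{lem}\label{lem:ue}
If $\frF$ is an $\lang_n$-frame, then so is $\Ce(\frF)$, and $\Ce(\frF)_\sharp\cong\Ce(\frF_\sharp)$.
\end{lem}

\begin{proof}
For an ultrafilter $U$ on $W$ and $a\in\frF_\times$, let $\widehat U(a)$ be the unique $c\in\Luk_n$ with $a^{-1}(c)\in U$. Then $\widehat U$ is a world of $\Ce(\frF)$. It determines $U$, since the characteristic function $\chi_Y$ of every $Y\subseteq W$ belongs to $\frF_\times$.

Conversely, a world $u$ of $\Ce(\frF)$ maps each $\chi_Y$ to $0$ or $1$, because $\chi_Y\oplus\chi_Y=\chi_Y$. Hence $U=\{Y\mid u(\chi_Y)=1\}$ is an ultrafilter. The product $a\odot\cdots\odot a$ with $n$ factors is the characteristic function of $a^{-1}(1)$. So $u(a)=1$ implies $\widehat U(a)=1$, and $u=\widehat U$ by Lemma \ref{lem:rigid}. The bijection $U\mapsto\widehat U$ matches the two definitions of $R$, because $(\nabla\bfa)^{-1}(1)=\nabla(a_1^{-1}(1),\ldots,a_k^{-1}(1))$ by \eqref{eq:nabla}.

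Next, $\widehat U\in r_m$ if and only if $r_m\in U$. The `if' part is clear. For the other, let $e(w)=1/\gcd\{q\mid w\in r_q\}$. Then $e\in\frF_\times$, and $e^{-1}(\Luk_m)=r_m$ by condition (\ref{it:gcd}) of Definition \ref{def:frame}. So $\widehat U(e)\in\Luk_m$ implies $r_m\in U$. It follows that $\Ce(\frF)$ inherits condition (\ref{it:gcd}). It inherits condition (\ref{it:her}) because $r_m\subseteq\nabla(\varnothing,\ldots,r_m,\ldots,\varnothing)$ holds in $\frF$, with $r_m$ in any position.
\end{proof}

\section{The \textsc{Goldblatt}~-~\textsc{Thomason} theorems}\label{sec:GT}

We use the following theorem of \textsc{Keisler} and \textsc{Kunen} from general model theory.

\begin{thm}[{\cite[Theorems 6.1.4 and 6.1.8]{CK}}]\label{thm:sat}
Every first-order structure, in a signature of any size, has an $\omega$-saturated ultrapower. In this ultrapower, a set of formulas involving altogether finitely many free variables and parameters is realized as soon as each of its finite subsets is.
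\end{thm}

Let $\beta\colon\Form(X)\to\frG_\times$ be a valuation on an $\lang_n$-frame $\frG$. Expand $\frG$ by the unary predicates $P_{\phi,c}=\beta_\phi^{-1}(c)$, for $\phi\in\Form(X)$ and $c\in\Luk_n$. Take an $\omega$-saturated ultrapower of this expansion, and let $\frG^*$ be the underlying ultrapower of $\frG$. As $\Luk_n$ is finite, first-order sentences express that $\frG$ is an $\lang_n$-frame, that each $\phi$ has exactly one value at each world, that this value lies in $\Luk_m$ on $r_m$, and that the values obey the rules for $\neg$, $\to$, $1$ and \eqref{eq:nabla}. By the theorem of \textsc{\L o\'s}, the ultrapower satisfies the same sentences as the expansion. So $\frG^*$ is an $\lang_n$-frame, the predicates define a valuation $\beta^*$ on it, and $\beta^*_\phi=1$ if and only if $\beta_\phi=1$. Saturation applies to the conditions $\beta^*_\phi(y)<1$, which are the formulas $\neg P_{\phi,1}(y)$.

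\begin{prop}\label{prop:key}
Let $\alpha\colon\Form(X)\to\frF_\times$ and $\beta\colon\Form(X)\to\frG_\times$ be valuations on $\lang_n$-frames. Suppose that $\alpha$ is onto, and that $\beta_\phi\neq1$ whenever $\alpha_\phi\neq1$. Then there are an $\lang_n$-generated subframe $\frH$ of $\frG^*$ and an onto $\lang_n$-bounded morphism $f\colon\frH\to\Ce(\frF)$ such that
\begin{equation}\label{eq:f}
f(x)(\alpha_\phi)=\beta^*_\phi(x)
\end{equation}
for every world $x$ of $\frH$ and every $\phi\in\Form(X)$.
\end{prop}

\begin{proof}
Let $H$ be the set of worlds $x$ of $\frG^*$ such that $\beta^*_\phi(x)=1$ whenever $\alpha_\phi=1$. Suppose that $x\in H$, $\bfy\in Rx$ and $\alpha_\phi=1$. The formula $\psi=\nabla(0,\ldots,\phi,\ldots,0)$, with $\phi$ in position $\ell$, has $\alpha_\psi=1$. Hence $1=\beta^*_\psi(x)\leq\beta^*_\phi(y_\ell)$. This shows that $Rx\subseteq H^k$.

\emph{The map.} Let $x\in H$. If $\alpha_\phi=\alpha_\psi$, then $\alpha_{\phi\to\psi}=\alpha_{\psi\to\phi}=1$, so $\beta^*_\phi(x)=\beta^*_\psi(x)$. As $\alpha$ is onto, \eqref{eq:f} therefore defines an MV-homomorphism $f(x)\colon\frF_\times\to\Luk_n$. Its values lie in $\Luk_m$ if $x\in r_m$. If $\bfy\in Rx$ and $\beta^*_{\nabla\bfphi}(x)=1$, then $\beta^*_{\phi_\ell}(y_\ell)=1$ for some $\ell$. By \eqref{eq:f} and \eqref{eq:can}, this means that $f(Rx)\subseteq Rf(x)$.

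It remains to find preimages. For a world $v$ of $\Ce(\frF)$, let
\[
N(v)=\{\phi\in\Form(X)\mid v(\alpha_\phi)<1\}.
\]
For every world $y$ of $\frG^*$,
\begin{equation}\label{eq:pre}
\text{if $\beta^*_\phi(y)<1$ for all $\phi\in N(v)$, then $y\in H$ and $f(y)=v$.}
\end{equation}
Indeed, under this hypothesis Lemma \ref{lem:rigid} shows that the MV-homomorphisms $g\colon\phi\mapsto\beta^*_\phi(y)$ and $h\colon\phi\mapsto v(\alpha_\phi)$ are equal. Note also that $N(v)$ contains $0$ and is closed under $\vee$. So any finitely many of the conditions on $y$ in \eqref{eq:pre} follow from a single one of them.

\emph{The map is onto.} Let $v$ be a world of $\Ce(\frF)$. If $\phi\in N(v)$, then $\alpha_\phi\neq1$. Hence $\beta_\phi\neq 1$, and $\beta^*_\phi(y)<1$ for some $y$. By saturation, one $y$ serves for all $\phi\in N(v)$. By \eqref{eq:pre}, $y\in H$ and $f(y)=v$. In particular $H$ is nonempty, so it is the universe of an $\lang_n$-generated subframe $\frH$.

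\emph{The inclusion $Rf(x)\subseteq f(Rx)$.} Let $x\in H$ and $\bfv\in Rf(x)$. If $\phi_\ell\in N(v_\ell)$ for each $\ell$, then \eqref{eq:can} gives $\beta^*_{\nabla\bfphi}(x)=f(x)(\alpha_{\nabla\bfphi})<1$. By \eqref{eq:nabla}, some $\bfy\in Rx$ satisfies $\beta^*_{\phi_\ell}(y_\ell)<1$ for each $\ell$. By saturation with the parameter $x$, one $\bfy\in Rx$ serves for all $\bfphi\in N(v_1)\times\cdots\times N(v_k)$. By \eqref{eq:pre}, $f(\bfy)=\bfv$.
\end{proof}

The case $\beta=\alpha$ does the work of the Truth Lemma.

\begin{cor}\label{cor:reflect}
Let $\frF$ be an $\lang_n$-frame. Every formula valid in $\Ce(\frF)$ is valid in $\frF$.
\end{cor}

\begin{proof}
Suppose that $\Ce(\frF)\models\phi$, and let $\alpha$ be a valuation on $\frF$. After adding a variable for each element of $\frF_\times$, we may assume that $\alpha$ is onto. Apply Proposition \ref{prop:key} with $\frG=\frF$ and $\beta=\alpha$. Setting $\gamma_p(u)=u(\alpha_p)$ for each variable $p$ defines a valuation $\gamma$ on $\Ce(\frF)$, since $\gamma_p(r_m)\subseteq\Luk_m$. By Lemma \ref{lem:pres}, the maps $\psi\mapsto\gamma_\psi\circ f$ and $\psi\mapsto\beta^*_\psi|_{\frH}$ are valuations on $\frH$. They agree on variables by \eqref{eq:f}, so they are equal. Hence
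\[
f(x)(\alpha_\phi)=\beta^*_\phi(x)=\gamma_\phi(f(x))=1
\]
for every world $x$ of $\frH$. As $f$ is onto, each evaluation map $a\mapsto a(w)$, with $w$ a world of $\frF$, is of the form $f(x)$. Thus $\alpha_\phi=1$.
\end{proof}

We come to the two main theorems of \cite{Teheux}.

\begin{thm}\label{thm:one}
A class $\cC$ of $\lang_n$-frames that is closed under ultrapowers is definable if and only if
\begin{enumerate}
\item it is closed under $\lang_n$-generated subframes, disjoint unions and $\lang_n$-bounded morphic images, and
\item it contains every $\lang_n$-frame $\frF$ such that $\Ce(\frF)\in\cC$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:two}
A class $\cC$ of $\lang$-frames that is closed under ultrapowers is $\Luk_n$-definable if and only if
\begin{enumerate}
\item it is closed under generated subframes, disjoint unions and bounded morphic images, and
\item it contains every $\lang$-frame $\frF$ such that $\Ce(\frF)\in\cC$.
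\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:one}]
A definable class satisfies (1) by Lemma \ref{lem:pres} and (2) by Corollary \ref{cor:reflect}. Conversely, assume (1) and (2), and let $\Lambda$ be the set of formulas of $\Form(\Prop)$ that are valid in all members of $\cC$. Given $\frF\in\Mod(\Lambda)$, we must show that $\frF\in\cC$.

Take $X=\{p_a\mid a\in\frF_\times\}$, and let $\alpha$ be the valuation that sends $p_a$ to $a$. Suppose that $\alpha_\phi\neq1$, as happens for $\phi=0$. Then $\phi$ is not valid in $\frF$, so renaming its variables injectively into $\Prop$ gives a formula outside $\Lambda$. We can therefore choose a member of $\cC$ and a valuation of $\Form(X)$ on it that does not send $\phi$ to $1$. Let $\frG$ be the disjoint union of the chosen frames, one for each such $\phi$, and let $\beta$ be the valuation that restricts to the chosen one on each summand. Then Proposition \ref{prop:key} applies to $\alpha$ and $\beta$. The closure properties of $\cC$ give in turn $\frG\in\cC$, $\frG^*\in\cC$, $\frH\in\cC$ and $\Ce(\frF)\in\cC$. By (2), $\frF\in\cC$.
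\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
We pass to $\lang_n$-frames as in \cite{Teheux}. Let $\cC=\Mod_n(\Phi)$. The map $\frF\mapsto\frF^n$ turns the three constructions of (1) into their $\lang_n$-versions, so (1) follows from Lemma \ref{lem:pres}. If $\Ce(\frF)\models_n\Phi$, then $\Ce(\frF^n)_\sharp\models_n\Phi$ by Lemma \ref{lem:ue}. Hence $\Ce(\frF^n)\models\Phi$, because the sets $r_m$ only restrict the valuations. Corollary \ref{cor:reflect} gives $\frF^n\models\Phi$, which proves (2).

Conversely, assume (1) and (2). In particular, $\cC$ is closed under isomorphism. Let $\cC'$ be the class of $\lang_n$-frames $\frG$ with $\frG_\sharp\in\cC$. The map $\frG\mapsto\frG_\sharp$ respects ultrapowers, the three constructions of (1) and, by Lemma \ref{lem:ue}, canonical extensions. So Theorem \ref{thm:one} gives a set $\Phi$ with $\cC'=\Mod(\Phi)$. An $\lang$-frame $\frF$ belongs to $\cC$ exactly when $\frF^n\in\cC'$, that is, when $\frF\models_n\Phi$.
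\end{proof}

\section{Conclusions and further research}

We end with three remarks on the scope of the argument.

\begin{enumerate}[(I)]
\item The classical \textsc{Goldblatt}~-~\textsc{Thomason} theorem has not been used, and it is recovered as the case $n=1$. Since the conditions of Theorem \ref{thm:two} do not depend on $n$, a class of $\lang$-frames closed under ultrapowers is $\Luk_n$-definable exactly when it is $\Luk_1$-definable, as observed in \cite{Teheux}.

\item For frames with one binary relation, the translations of \cite{BCN} give this last equivalence for all classes, and for many other finite algebras of truth values. Our argument does not replace them for that purpose.

\item The finiteness of $\Luk_n$ makes $\beta^*_\phi(y)<1$ a first-order condition. With values in $[0,1]$, an ultralimit of values smaller than $1$ can be equal to $1$. Proposition \ref{prop:key} would thus have to be modified in order to address the $[0,1]$-valued case, which is proposed as a problem in \cite{Teheux}.
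\end{enumerate}

\end{document}
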